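\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

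\title[Wild quotient singularities and minimal log discrepancies]{Wild quotient singularities: the Jordan property, minimal log discrepancies and Gorenstein indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, the quotient of a smooth variety by a finite group need not be log canonical. We show that when it is, the Sylow $p$-subgroups of the stabilizers have order bounded by an explicit function of the dimension. We then prove the ascending chain condition for minimal log discrepancies and Shokurov's index conjecture for linear quotient singularities, uniformly in all characteristics. More generally, we prove both for quotients of singularities of bounded embedding dimension, degree and index by finite linear groups. Resolution of singularities is not used.
\end{abstract}

\maketitle

\section{Introduction}

For a closed point $x$ of a normal $\QQ$-Gorenstein variety $X$, the \emph{minimal log discrepancy} is
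\[
\mld_x(X):=\inf_E\,\bigl(1+\ord_E(K_{X'/X})\bigr),
\]
where $E$ runs over the prime divisors with center $x$ on normal birational models $X'\to X$. We are concerned with two conjectures of Shokurov on this invariant. The \emph{ACC conjecture}, which arose from the problem of termination of flips \cite{Sho04}, says that minimal log discrepancies in a fixed dimension satisfy the ascending chain condition. The \emph{index conjecture} \cite[Question 5.2]{Kaw15} says that if $\mld_x(X)=a\ge0$, then the Cartier index of $K_X$ at $x$ is bounded in terms of $a$ and $\dim X$. Nakamura and Shibata \cite{NS26} recently found log canonical counterexamples to the latter, so it requires some restriction on $X$.

For quotient singularities in characteristic zero, both conjectures are theorems. There the minimal log discrepancy is the least of those attached to the cyclic subgroups \cite[Corollary 4.12]{NS22}, and the ACC follows from Borisov's theorem on toric singularities \cite{Bor97}. The index conjecture was proved for toric singularities by Ambro \cite{Amb09} and, after work of Moraga \cite{Mor}, for quotient singularities by Nakamura and Shibata \cite{NSindex}. They combine the reduction to cyclic subgroups with Jordan's theorem on finite linear groups.

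Neither tool survives in the \emph{wild} case, where the characteristic $p$ divides the order of the group. Jordan's theorem fails for $\SL_2(\FF_q)$. Yamamoto \cite{Yam} showed that a linear quotient can fail to be log canonical although the quotients by all cyclic subgroups are canonical. Deciding when a wild quotient is log canonical is itself an open problem \cite[Section 3]{YasOpen}. Discrepancies have been studied through the wild McKay correspondence for particular groups and representations: cyclic $p$-groups \cite{Yas14,Yas19,TanY,Tan}, the groups $\ZZ/p\ZZ\rtimes\ZZ/m\ZZ$ \cite{TavY}, and permutation representations \cite{YasPerm}. The question we address is: \emph{do the two conjectures hold for quotients by arbitrary finite linear groups in positive characteristic?} We will show that they do.

Our first result says that log canonicity restores Jordan's theorem. Let a finite group $G$ act faithfully on a smooth $n$-dimensional variety $Y$, fixing a point $y$, and let $P\subset G$ be a Sylow $p$-subgroup. For the moment we assume that the action is free in codimension one. We do not assume that it is linearizable. In Theorem \ref{thm:smooth} we prove that \emph{if $Y/G$ is log canonical at the image of $y$, then}
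\begin{equation}\label{eq:intro-bound}
\sharp P\le\Bigl(\frac{3n+1}{2}\Bigr)^{n},\qquad\text{and}\qquad P=1\ \text{ if }\ p>\frac{n(3n-1)}{2}+1 .
\end{equation}
It follows that $G$ has a normal abelian subgroup of order prime to $p$ whose index is bounded in terms of $n$ alone. For quotient singularities, this is a counterpart in positive characteristic of the Jordan property of local fundamental groups proved in \cite{BFMS}. It also follows that log canonical quotient singularities are tame, hence Cohen--Macaulay, in the range of $p$ given in \eqref{eq:intro-bound}.

Our second result, Theorem \ref{thm:main}, gives the following in the linear case. \emph{For every $n$ and every real number $a\ge0$, there exist $\epsilon>0$ and an integer $r>0$ such that}
\begin{equation}\label{eq:intro-main}
\mld_x(X)\ge0\ \text{ and }\ a-\epsilon<\mld_x(X)\le a\quad\Longrightarrow\quad rK_X\text{ is Cartier at }x
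\end{equation}
\emph{for every algebraically closed field $k$, every finite subgroup $G\subset\GL_n(k)$ without pseudo-reflections, and every closed point $x$ of $X=\AA^n_k/G$.} This implies both conjectures for such $X$, with constants independent of the characteristic. The theorem actually allows us to replace $\AA^n_k$ with any $G$-stable normal subvariety of bounded degree and bounded Gorenstein index in a representation of bounded dimension. It therefore covers non-linear actions by polynomials of bounded degree, and quotients of bounded families of cones. In this generality it appears to be new in characteristic zero as well.

\begin{rem}
We also allow ramification in codimension one. In that case all statements refer to the pair of $X$ and the branch divisor. By \eqref{eq:intro-bound}, the two conjectures hold for all $n$-dimensional quotient singularities, linear or not, outside finitely many characteristics. In those remaining characteristics, we do not prove them for non-linear actions of unbounded degree.
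\end{rem}

We do not compute minimal log discrepancies. To obtain \eqref{eq:intro-bound}, we find a weighted blow-up on whose exceptional divisor $P$ acts trivially, and estimate the different there by a Vandermonde determinant. To obtain \eqref{eq:intro-main}, we take a valuation computing the minimal log discrepancy and enlarge its inertia group to a group whose center has bounded index. This center determines a torus action, which we use to move the valuation. Minimality of the valuation then becomes a condition on a coset of a lattice, and wild ramification contributes only a term with bounded denominator.

Here is the plan of the paper. Section \ref{sec:discrepancies} recalls how log discrepancies behave under taking quotients. Section \ref{sec:wild} bounds the Sylow $p$-subgroup. In Section \ref{sec:twisting} we pass from valuations to lattices, and in Section \ref{sec:main} we prove the two conjectures in our setting. Section \ref{sec:examples} contains examples, and Section \ref{sec:remarks} some open problems.

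\subsection{Convention and notation}

The base field $k$ is algebraically closed of characteristic $p\ge0$. None of our constants depends on $k$ or $p$. Varieties are integral. A \emph{function field} is a finitely generated extension of $k$ of positive transcendence degree, and valuations are trivial on $k$. We write $\sharp S$ for the cardinality of a set $S$. When $p=0$, a $p$-group means the trivial group, and every integer is regarded as prime to $p$.

\section{Log discrepancies of quotient varieties}\label{sec:discrepancies}

In this section we express log discrepancies by means of pluricanonical forms. The material is standard, and we include it to make clear that it holds in every characteristic.

\subsection{Pluricanonical forms}

Let $K$ be a function field of transcendence degree $n$. A \emph{divisorial valuation} of $K$ is a valuation $v=c\cdot\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal variety with function field $K$. The restriction of a divisorial valuation to a subfield containing $k$ is trivial or divisorial, by Abhyankar's inequality and \cite[Lemma 2.45]{KM98}.

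\begin{defn}
For $m>0$, an \emph{$m$-canonical form} on $K$ is a nonzero element $\omega$ of $(\Omega^n_{K/k})^{\otimes m}$. For $v=c\cdot\ord_E$, we put
\[
A(v,\omega):=c\Bigl(1+\frac{\ord_E(\omega)}{m}\Bigr)\in\frac{c}{m}\ZZ .
\]
\end{defn}

For $f\in K^{*}$ and $j>0$, we have
\begin{equation}\label{eq:scaling}
A(v,f\omega)=A(v,\omega)+\frac{v(f)}{m},\qquad A(v,\omega^{j})=A(v,\omega).
\end{equation}
If $\omega=f\theta^m$ with $\theta\in\Omega^n_{K/k}$ and $t$ is an indeterminate, then $\omega_t$ denotes the $m$-canonical form $f(\theta\wedge\dlog t)^m$ on $K(t)$.

\begin{lem}\label{lem:restriction}
Let $K\subset L$ be function fields, let $w=c\cdot\ord_F$ be a divisorial valuation of $L$ with non-trivial restriction $v$ to $K$, and let $\omega$ be an $m$-canonical form on $K$.
\begin{enumerate}
\item Suppose that $L/K$ is finite and separable. Let $e$ be the ramification index and $\mathfrak d$ the exponent of the different at $w$. Then
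\[
A(w,\omega)-A(v,\omega)=c(\mathfrak d-e+1)\ge0 .
\]
\item If $L=K(t)$, then $A(w,\omega_t)\ge A(v,\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $v=ce\cdot\ord_E$, and the equality is the ramification formula $\ord_F(\omega)=e\ord_E(\omega)+m\mathfrak d$.

For the inequalities, let $z_n$ be a uniformizer for $v$, and let $z_1,\dots,z_{n-1}$ be units whose residues form a separating transcendence basis of the residue field of $v$. The form $\theta=\dlog z_1\wedge\dots\wedge\dlog z_n$ satisfies $A(v,\theta)=0$. By \eqref{eq:scaling} we may assume that $\omega=\theta$. A wedge product of logarithmic differentials has at most a simple pole along $F$. Hence $A(w,\theta)\ge0$ in case (1), and $A(w,\theta_t)\ge0$ in case (2).
\end{proof}

\subsection{Pointed actions}

\begin{defn}
A \emph{pointed action} is a triple $(Y,y,G)$, where $Y$ is a normal affine variety of positive dimension, $y\in Y$ is a closed point at which $K_Y$ is $\QQ$-Cartier, and $G$ is a finite group of automorphisms of $Y$ fixing $y$. A \emph{local generator} is an $m$-canonical form, for some $m$, which generates $\cO_Y(mK_Y)$ at $y$.
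\end{defn}

Given a pointed action, we always write $n=\dim Y$ and $X=Y/G$. We denote by $x\in X$ the image of $y$, by $\fm$ the maximal ideal of $\cO_{Y,y}$, and by $P$ a Sylow $p$-subgroup of $G$. The \emph{branch divisor} $\Delta$ is the $\QQ$-divisor on $X$ whose coefficient along a prime divisor is $\mathfrak d/e$, in the notation of Lemma \ref{lem:restriction}. Thus $K_X+\Delta$ pulls back to $K_Y$, and $\Delta=0$ when the action is free in codimension one.

Let $H\subset G$ be a subgroup. Multiplying the $H$-conjugates of a local generator, we obtain an $H$-invariant one, say $\omega$. Since $k(Y)/k(Y)^H$ is a Galois extension, $\omega$ is a pluricanonical form on $k(Y)^H$. For a divisorial valuation $w$ of $k(Y)$ which is non-negative on $\cO_{Y,y}$, we put
\[
A_H(w):=A\bigl(w|_{k(Y)^H},\omega\bigr).
\]
By \eqref{eq:scaling}, this is independent of $\omega$. By Lemma \ref{lem:restriction},
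\begin{equation}\label{eq:monotone}
A_{H}(w)\ge A_{H'}(w)\qquad\text{for }H\subset H'.
\end{equation}
The divisor on $X$ of a $G$-invariant $m$-canonical local generator is $-m\Delta$ near $x$. Hence $K_X+\Delta$ is $\QQ$-Cartier at $x$, and $A_G$ is the log discrepancy function of $(X,\Delta)$. In particular,
\[
\mld_x(X,\Delta)=\inf\{A_G(w)\mid w\text{ has center }y\text{ and }w(k(X)^*)=\ZZ\}.
\]
The numbers on the right lie in $\frac1m\ZZ$, so the infimum is attained when it is non-negative. It is non-negative if $(X,\Delta)$ is log canonical at $x$.

\begin{lem}\label{lem:lower}
Suppose that $a:=\mld_x(X,\Delta)\ge0$. Let $w$ be a divisorial valuation with center $y$, and let $H\subset G$ be a subgroup. Then $A_H(w)\ge0$. If $w$ takes integer values on $k(Y)^H$, then $A_H(w)\ge a$.
\end{lem}

\begin{proof}
Write $w(k(X)^*)=c\ZZ$ with $c>0$. Then $A_H(w)\ge A_G(w)=cA_G(w/c)\ge ca$. Under the last assumption, $c$ is an integer.
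\end{proof}

\begin{lem}\label{lem:index}
Suppose that $mK_Y$ is Cartier at $y$ and that $G$ acts trivially on the fiber of $\cO_Y(mK_Y)$ at $y$. Then $m\cdot\sharp P\cdot(K_X+\Delta)$ is Cartier at $x$.
\end{lem}

\begin{proof}
Let $\omega$ be an $m$-canonical local generator and put $\omega'=\prod_{g\in P}g\omega$. The form $\sum_{g\in G/P}g\omega'$ is $G$-invariant. Its value in the fiber at $y$ is $[G:P]$ times that of $\omega'$, so it is a local generator. Its divisor on $X$ is therefore $-m\cdot\sharp P\cdot\Delta$ near $x$.
\end{proof}

\section{Bounds on wild inertia}\label{sec:wild}

\subsection{An estimate of the different}

Residue fields of divisorial valuations are usually imperfect. The extensions of valuation rings that occur need not be monogenic, and Hilbert's formula for the different does not apply to them. We use the following substitute.

\begin{prop}\label{prop:different}
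Suppose $p>0$. Let $L$ be a function field of transcendence degree $n$, and let $w=\ord_F$ be a divisorial valuation of $L$. Let $P_0$ be a finite $p$-group of $k$-automorphisms of $L$ which preserves $w$ and acts trivially on its residue field. Let $v$ be the restriction of $w$ to $K=L^{P_0}$. Then there exist powers $q_1,\dots,q_n$ of $p$, possibly equal to $1$, such that
\[
q_1\cdots q_n=\sharp P_0\qquad\text{and}\qquad A(w,\omega)-A(v,\omega)\ge\sum_{i=1}^n(q_i-1)
\]
for every pluricanonical form $\omega$ on $K$.
\end{prop}

\begin{proof}
The valuation ring $\cO_w$ is the integral closure of $\cO_v$ in $L$, and it is free of rank $\sharp P_0$ over $\cO_v$. The residue field extension $\kappa_w/\kappa_v$ is purely inseparable, and $\sharp P_0=e\cdot[\kappa_w:\kappa_v]$.

Let $z_1,\dots,z_{n-1}\in\cO_w$ be units whose residues $\bar z_i$ form a separating transcendence basis of $\kappa_w/k$, and let $z_n$ be a uniformizer of $\cO_w$. The extension $\kappa_w/\kappa_v(\bar z_1,\dots,\bar z_{n-1})$ is both separable and purely inseparable, hence trivial. We put
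\[
q_i:=[\kappa_v(\bar z_1,\dots,\bar z_i):\kappa_v(\bar z_1,\dots,\bar z_{i-1})]\quad(i<n),\qquad q_n:=e .
\]
Then $q_1\cdots q_n=\sharp P_0$, and the monomials $z^\mu$ with $0\le\mu_i<q_i$ form an $\cO_v$-basis of $\cO_w$. Let $\delta=\det(g(z^\mu))_{g\in P_0,\,\mu}$. The discriminant $\delta^2$ generates the norm of the different \cite[III, \S3]{Ser79}, so
\[
2w(\delta)=\sharp P_0\cdot\mathfrak d .
\]

Write $g(z_i)=z_i(1+\epsilon_{g,i})$. We have $w(\epsilon_{g,i})\ge1$. For $i<n$ this holds because $g$ acts trivially on $\kappa_w$. For $i=n$ it holds because the residue of $g(z_n)/z_n$ defines a homomorphism $P_0\to\kappa_w^*$, which must be trivial. The polynomials $\prod_i(1+\epsilon_i)^{\mu_i}$ are related to the monomials $\prod_i\epsilon_i^{\mu_i}$ by a unitriangular matrix. Therefore
\[
\delta=\Bigl(\prod_\mu z^\mu\Bigr)\det\Bigl(\prod_i(1+\epsilon_{g,i})^{\mu_i}\Bigr)_{g,\mu}
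=\Bigl(\prod_\mu z^\mu\Bigr)\det\Bigl(\prod_i\epsilon_{g,i}^{\mu_i}\Bigr)_{g,\mu}.
\]
In the last matrix, the entries of the column $\mu$ have value at least $\sum_i\mu_i$. Since $2\sum_\mu\mu_i=\sharp P_0\cdot(q_i-1)$, we obtain
\[
\mathfrak d\ge(e-1)+\sum_{i=1}^n(q_i-1).
\]
We conclude by Lemma \ref{lem:restriction}.
\end{proof}

\subsection{Actions on smooth varieties}

\begin{thm}\label{thm:smooth}
Suppose $p>0$, and let $(Y,y,G)$ be a pointed action. Consider the following two cases.
\begin{enumerate}
\item The variety $Y$ is smooth at $y$, and $\mld_x(X,\Delta)\ge0$. We put $b=n(3n-1)/2$.
\item The action is a linear one on $(Y,y)=(\AA^n_k,0)$ with $n\ge2$, and $(X,\Delta)$ is log canonical at $x$. We put $b=n(n-1)/2$.
\end{enumerate}
In either case there exist powers $q_1,\dots,q_n$ of $p$ such that
\[
\sharp P=q_1\cdots q_n\qquad\text{and}\qquad\sum_{i=1}^n(q_i-1)\le b .
\]
In particular,
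\[
\sharp P\le\Bigl(1+\frac bn\Bigr)^n\qquad\text{and}\qquad(p-1)\log_p\sharp P\le b .
\]
\end{thm}

\begin{proof}
We begin with case (1). A $p$-group acts unipotently on $\fm/\fm^2$. Hence there are regular parameters $x_1,\dots,x_n$ at $y$ such that
\[
gx_j-x_j\in(x_{j+1},\dots,x_n)+\fm^2\qquad(g\in P).
\]
Let $w$ be the monomial valuation with $w(x_j)=n+j-1$. It is divisorial, it has center $y$ and value group $\ZZ$, and $A_{\{1\}}(w)=\sum_jw(x_j)=b$. Elements of $\fm^2$ have value at least $2n>w(x_n)$. Hence $w(gx_j-x_j)>w(x_j)$ for all $j$, and so
\begin{equation}\label{eq:trivial-on-gr}
w(gf-f)>w(f)\qquad(g\in P)
\end{equation}
for every nonzero polynomial $f$ in $x_1,\dots,x_n$. Every element of $\cO_{Y,y}$ is congruent to such a polynomial modulo any given power of $\fm$. Thus \eqref{eq:trivial-on-gr} holds for all nonzero $f\in\cO_{Y,y}$, and then for all $f\in k(Y)^*$. So $P$ preserves $w$ and acts trivially on its residue field. Lemma \ref{lem:lower} and Proposition \ref{prop:different} give
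\[
0\le A_P(w)\le b-\sum_i(q_i-1).
\]

In case (2), we choose linear coordinates such that $gx_j-x_j$ is a linear combination of $x_{j+1},\dots,x_n$ for $g\in P$, and we use the weights $w(x_j)=j-1$. Again $A_{\{1\}}(w)=b$ and \eqref{eq:trivial-on-gr} holds. The center of $w$ is a line through the origin, so $A_P(w)\ge A_G(w)\ge0$ by log canonicity. We finish as before.

The last two inequalities follow from the inequality of arithmetic and geometric means and from $p^j-1\ge j(p-1)$.
\end{proof}

\begin{rem}
The weights $0,1,\dots,n-1$ in case (2) are familiar from the study of a single Jordan block. Their sum is the invariant $D_V$ of \cite{Yas14}. See also \cite{PRY} for linear actions of $\alpha_p$.
\end{rem}

We will use the following form of Jordan's theorem. In positive characteristic it goes back to Brauer and Feit \cite{BF66}, and a bound independent of $p$ is given in \cite[Theorem 0.4]{LP11}.

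\begin{thm}[Jordan, Brauer--Feit, Larsen--Pink]\label{thm:jordan}
Let $\Gamma\subset\GL_N(k)$ be a finite subgroup. Then $\Gamma$ has a normal abelian subgroup of order prime to $p$ whose index is bounded in terms of $N$ and the order of a Sylow $p$-subgroup of $\Gamma$ only.
\end{thm}

\begin{cor}[The Jordan property]\label{cor:jordan}
Let $(Y,y,G)$ be a pointed action such that $Y$ is smooth at $y$ and $\mld_x(X,\Delta)\ge0$.
\begin{enumerate}
\item The group $G$ has a normal abelian subgroup of order prime to $p$ whose index is bounded in terms of $n$ only.
\item If $p>n(3n-1)/2+1$, then $\sharp G$ is prime to $p$. Consequently the action is \'etale locally linear at $y$, and $\cO_{X,x}$ is Cohen--Macaulay and strongly $F$-regular.
\end{enumerate}
\end{cor}

\begin{proof}
A group of order prime to $p$ admits an equivariant splitting of $\fm\to\fm/\fm^2$, which linearizes its action \'etale locally. Its ring of invariants is a direct summand of the regular ring $\cO_{Y,y}$. Together with Theorem \ref{thm:smooth}, this proves (2). It also shows that the kernel $G_0$ of $G\to\GL(\fm/\fm^2)$ is a $p$-group.

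By Theorem \ref{thm:smooth}, $\sharp P$ is bounded, and hence so is $\sharp G_0$. By Theorem \ref{thm:jordan}, there is a normal subgroup $G_1\supset G_0$ of $G$, of bounded index, such that $G_1/G_0$ is abelian of order prime to $p$. The centralizer $G_2$ of $G_0$ in $G_1$ is again normal and of bounded index in $G$. It is a central extension of a subgroup of $G_1/G_0$ by $G_2\cap G_0$, so it is nilpotent. Its prime-to-$p$ part is the subgroup required in (1).
\end{proof}

\subsection{Actions of bounded size}

We now extend the bound on $\sharp P$ to singular $Y$.

\begin{defn}\label{def:size}
A pointed action $(Y,y,G)$ has \emph{size at most $D$} if there are a linear $G$-action on $\AA^N_k$ with $N\le D$ and an equivariant closed embedding $Y\subset\AA^N_k$ sending $y$ to the origin such that
\begin{itemize}
\item the closure $\bar Y\subset\PP^N_k$ has degree at most $D$, and
\item $\iota K_Y$ is Cartier at $y$ for some positive integer $\iota\le D$.
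\end{itemize}
\end{defn}

A linear action on $\AA^n_k$ has size at most $n$. Replacing $\AA^N_k$ with the span of $Y$, we always assume that no nonzero linear form vanishes on $Y$. From now on, \emph{bounded} means bounded in terms of $D$ only.

\begin{lem}\label{lem:divisor}
Let $(Y,y,G)$ have size at most $D$. There exist a bounded integer $d$ and a prime divisor $F$ over $Y$ with center $y$ which have the following properties.
\begin{enumerate}
\item The inertia group of $F$ in $P$ has index at most $d$ in $P$.
\item If $l_1,\dots,l_n$ are linear forms such that $\theta=dl_1\wedge\dots\wedge dl_n$ is nonzero on $Y$, then $1+\ord_F(\theta)\le d^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose linear coordinates $x_1,\dots,x_N$ such that $gx_j-x_j$ is a linear combination of $x_{j+1},\dots,x_N$ for every $g\in P$. Put $B=N!$, and let $\Sigma\subset\PP^N_k\times\PP^{N-1}_k$ be the closure of the graph of
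\[
(x_1^{B}:x_2^{B/2}:\dots:x_N^{B/N})\colon Y\dashrightarrow\PP^{N-1}_k .
\]
Let $d$ be the degree of $\Sigma$ in the Segre embedding. Since $\Sigma$ is the birational image of $\bar Y$ under a map given by forms of degree $B+1$, we have $d\le D(B+1)^n$. Let $\tilde\Sigma$ be the normalization of $\Sigma$. We compute degrees of divisors on $\tilde\Sigma$ with respect to the pullback of $\cO(1,1)$, which is ample.

The fiber of $\tilde\Sigma\to\bar Y$ over $y$ is the zero set of the ideal generated by the $x_j^{B/j}$, and this ideal is invertible over $Y$. So the fiber has pure codimension one. It lies in the divisor of a nonzero section of $\cO(1,1)$, so the degrees of its components add up to at most $d$. We take $F$ to be any one of these components, and put $w=\ord_F$.

To prove (1), put $\lambda=\min_jw(x_j)/j>0$. For $g\in P$ we have $w(gx_j-x_j)\ge(j+1)\lambda$, and hence
\begin{equation}\label{eq:same-point}
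w\bigl(g(x_j^{B/j})-x_j^{B/j}\bigr)>B\lambda=\min_iw(x_i^{B/i})\qquad(1\le j\le N).
\end{equation}
Let $\eta\in\Sigma$ be the image of the generic point of $F$; it has codimension one. Let $F_1,\dots,F_c$ be the prime divisors of $\tilde\Sigma$ over $\eta$. By \eqref{eq:same-point}, every $g\in P$ restricts to a local homomorphism $\cO_{\Sigma,\eta}\to\cO_w$, and the induced embedding $k(\eta)\to k(F)$ is independent of $g$. Therefore $g^{-1}(\cO_w)$ is the valuation ring of some $F_i$, and $g$ induces an isomorphism $k(F_i)\to k(F)$ over $k(\eta)$. If $g$ and $g'$ give the same $i$ and the same isomorphism, then $g'g^{-1}$ lies in the inertia group of $F$. The index of this group is thus at most
\[
\sum_i[k(F_i):k(\eta)]\le\sum_i\deg F_i\le d .
\]

To prove (2), map $\Sigma$ finitely and birationally onto a hypersurface of degree $d$ in $\PP^{n+1}_k$ by a general linear projection. The conductor is effective, so adjunction gives $\deg K_{\tilde\Sigma}\le d(d-n-2)$. Let $H_\infty$ be the pullback to $\tilde\Sigma$ of the hyperplane at infinity of $\PP^N_k$. It has degree at most $d$. On $\PP^N_k$, the form $dl_1\wedge\dots\wedge dl_n$ has a pole of order at most $n+1$ along that hyperplane and no other pole. Hence the divisor $\mathrm{div}(\theta)+(n+1)H_\infty$ on $\tilde\Sigma$ is effective, of degree at most $d(d-1)$. This gives $\ord_F(\theta)\le d(d-1)$.
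\end{proof}

\begin{prop}\label{prop:bounded}
Let $(Y,y,G)$ have size at most $D$, and suppose that $\mld_x(X,\Delta)\ge0$. Let $d$ and $\theta$ be as in Lemma \ref{lem:divisor}.
\begin{enumerate}
\item We have $\mld_x(X,\Delta)\le d^2$.
\item The order of $P$ is bounded, and $G$ has a normal abelian subgroup of order prime to $p$ and of bounded index.
\item If $\omega$ is an $\iota$-canonical local generator, then $\theta^\iota/\omega\in\cO_{Y,y}\setminus\fm^{\iota d^2+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=\ord_F$ and $f=\theta^\iota/\omega$. The form $\theta$ is regular on the smooth locus of the normal variety $Y$, so $f\in\cO_{Y,y}$. By Lemmas \ref{lem:lower} and \ref{lem:divisor},
\[
0\le\mld_x(X,\Delta)\le A_{\{1\}}(w)=1+\ord_F(\theta)-\frac{w(f)}{\iota}\le d^2-\frac{w(f)}{\iota}.
\]
This proves (1). It also gives $w(f)\le\iota d^2$, which proves (3).

If $p>0$, let $P_0$ be the inertia group of $F$ in $P$. We have $A_{\{1\}}(w)-A_{P_0}(w)\le d^2$, so Proposition \ref{prop:different} gives $\sharp P_0\le(d^2+1)^n$. Thus $\sharp P\le d(d^2+1)^n$. Since $G\subset\GL_N(k)$, assertion (2) follows from Theorem \ref{thm:jordan}.
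\end{proof}

\section{From valuations to lattices}\label{sec:twisting}

\subsection{Twisting by a grading}

Twisting a valuation by a one-parameter subgroup is a standard operation in the theory of K-stability; see for instance \cite{Li22}. We need a version for valuations which are not invariant, in arbitrary characteristic.

Let $R=\bigoplus_{i\in\ZZ}R_i$ be a finitely generated graded domain over $k$ with fraction field $K$, and let $\fn\subset R$ be a homogeneous maximal ideal. The grading defines a $\GG_m$-action on $K$. A pluricanonical form on $K$ is \emph{homogeneous of degree $i$} if it is an eigenvector of weight $i$ for this action.

\begin{lem}\label{lem:twist}
Let $\omega$ be an $m$-canonical form on $K$ which is homogeneous of degree $m\lambda$. Let $v=\ord_E$ be a divisorial valuation of $K$ such that
\[
v(f)+i>0\qquad\text{for all }i\text{ and all nonzero }f\in\fn\cap R_i .
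\]
Then there is an integer-valued divisorial valuation $v'$ of $K$ with center $\fn$ such that
\[
A(v',\omega)\le A(v,\omega)+\lambda .
\]
\end{lem}

\begin{proof}
Extend $v$ to $K(t)$ by
\[
\tilde v\Bigl(\sum_ic_it^i\Bigr)=\min_i\,(v(c_i)+i).
\]
If $\varpi$ is a uniformizer for $v$ and $X'$ is a normal model containing $E$, then $\tilde v$ is the order along $E\times\GG_m\subset X'\times\GG_m$, where $\GG_m$ has the coordinate $t/\varpi$. Since $\omega_t=\omega_{t/\varpi}$, we have $A(\tilde v,\omega_t)=A(v,\omega)$.

Let $\Phi$ be the automorphism of $K(t)$ which fixes $t$ and sends $f\in R_i$ to $t^if$. Choose homogeneous $f_1,\dots,f_n\in R$ whose differentials form a basis of $\Omega_{K/k}$. Then
\[
\omega=f_0\,(\dlog f_1\wedge\dots\wedge\dlog f_n)^m,
\]
where $f_0$ is a fraction of homogeneous elements and has degree $m\lambda$. The automorphism $\Phi$ changes each $\dlog f_j$ by a multiple of $\dlog t$. Hence $\Phi(\omega_t)=t^{m\lambda}\omega_t$, and
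\[
A(\tilde v\circ\Phi,\omega_t)=A(\tilde v,t^{m\lambda}\omega_t)=A(v,\omega)+\lambda .
\]

Let $v'$ be the restriction of $\tilde v\circ\Phi$ to $K$. It takes integer values. If $f\in R$ has homogeneous components $f^{(i)}$, then $v'(f)=\min_i(v(f^{(i)})+i)$. So $v'$ is positive on $\fn$. In particular it is non-trivial, hence divisorial, and its center is $\fn$. The inequality follows from Lemma \ref{lem:restriction}(2).
\end{proof}

\subsection{The lattice of a minimizing valuation}

We denote the standard pairing on $\RR^s$ by $\langle\,,\rangle$, and the identity component of a closed subgroup $\Theta\subset\RR^s$ by $\Theta^0$.

\begin{defn}
A \emph{type} is a triple $(s,\Theta,\ell)$, where $s$ is a positive integer, $\Theta\subset\RR^s$ is a closed subgroup containing $\ZZ^s$, and $\ell$ is a linear form on $\RR^s$ with rational coefficients. For a positive integer $C$, a \emph{$C$-minimal pair} of this type consists of a lattice $\Lambda$ with $\ZZ^s\subset\Lambda\subset\Theta$ and a point $u\in(0,1]^s$ such that
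\begin{itemize}
\item $Cu\in\Lambda$, and
\item $\ell(\xi)\ge0$ for every $\xi\in\Lambda\cap\Theta^0$ with $u+\xi\in\RR_{>0}^s$.
\end{itemize}
\end{defn}

The next proposition takes the place of the formula for minimal log discrepancies in terms of ages, which is available in the tame linear case.

\begin{prop}\label{prop:reduction}
For every $D$ there exist a finite set of types and a positive integer $C$ with the following property. Let $(Y,y,G)$ have size at most $D$, and suppose that $a:=\mld_x(X,\Delta)\ge0$. Then there is a $C$-minimal pair $(\Lambda,u)$ of one of these types $(s,\Theta,\ell)$ such that
\begin{enumerate}
\item $a-\ell(u)\in\frac1C\ZZ$, and
\item if $r$ is a positive integer with $r\ell(\Lambda)\subset\ZZ$, then $Cr(K_X+\Delta)$ is Cartier at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a subgroup with large center.}
By Proposition \ref{prop:bounded}, there is a normal abelian subgroup $Q\subset G$ of order prime to $p$ whose index $J$ is bounded. Choose a divisorial valuation $w$ with center $y$ such that $w(k(X)^*)=\ZZ$ and $A_G(w)=a$. Let $I\subset G$ be its inertia group, and put
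\[
Z:=\{z\in Q\mid zg=gz\text{ for all }g\in I\},\qquad H:=IZ .
\]
Then $Z$ is central in $H$. The group $I$ is an extension of a cyclic group by a $p$-group, so its commutator subgroup is a $p$-group. For $z\in I\cap Q$ and $g\in I$, the commutator $[z,g]$ lies both in this $p$-group and in $Q$, and is therefore trivial. Thus $I\cap Q\subset Z$, and
\[
h:=[H:Z]\le J .
\]
Since $H\supset I$, the extension $k(Y)^H/k(X)$ is unramified at $w$. Hence $w$ has value group $\ZZ$ on $k(Y)^H$, and
\begin{equation}\label{eq:AH}
A_H(w)=a .
\end{equation}

\emph{Step 2: a torus.}
Decompose the space of linear forms on $\AA^N_k$ into the eigenspaces $V_1,\dots,V_s$ of $Z$, with characters $\chi_1,\dots,\chi_s$. Each $V_j$ is $H$-stable. We use coordinates taken from the $V_j$, so that every monomial has a multidegree in $\ZZ^s$. Put
\[
M:=\Bigl\{\mu\in\ZZ^s\Bigm|\prod_j\chi_j^{\mu_j}=1\Bigr\},\qquad
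\Lambda:=\{\xi\in\RR^s\mid\langle M,\xi\rangle\subset\ZZ\}.
\]
The subgroup $M\subset\ZZ^s$ has finite index, and $\Lambda$ is its dual lattice. Let $M'$ be the set of $\mu\in M$ with $\sum_j|\mu_j|\le2D$, and put
\[
\Theta:=\{\xi\in\RR^s\mid\langle M',\xi\rangle\subset\ZZ\}.
\]
Then $\ZZ^s\subset\Lambda\subset\Theta$, and there are only finitely many possibilities for $(s,\Theta)$. The subspace $\Theta^0$ is the orthogonal complement of $M'$.

The torus $\GG_m^s$ acts on $\AA^N_k$ by scaling the $V_j$, and this action commutes with $H$. Let $T\subset\GG_m^s$ be the subtorus with cocharacter lattice $\Theta^0\cap\ZZ^s$. We claim that $T$ preserves $Y$. As $Y$ has degree at most $D$, it is the common zero set of the polynomials of degree at most $D$ which vanish on it \cite[Proposition 3]{Hei83}. The space of these polynomials is spanned by eigenvectors of $Z$. Two multidegrees occurring in such an eigenvector differ by an element of $M'$. So it is also an eigenvector of $T$, and the claim follows.

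\emph{Step 3: the linear form.}
The diagonalizable group $T\times Z$ acts on $Y$ and fixes $y$. The space $H^0(Y,\cO_Y(\iota K_Y))$ is spanned by eigenvectors and surjects onto the fiber at $y$. Hence there is an $\iota$-canonical local generator $\omega$ which is an eigenvector of $T\times Z$.

Choose $n$ of the coordinates such that the wedge product $\theta$ of their differentials is nonzero on $Y$. By Proposition \ref{prop:bounded}(3), the eigenvector $\theta^\iota/\omega$ has nonzero image in $\cO_{Y,y}/\fm^{\iota d^2+1}$. It therefore has the same eigencharacter as some monomial of degree at most $\iota d^2$. Consequently $T\times Z$ acts on $\omega$ as it acts on Laurent monomials of multidegree $\nu$, for some $\nu\in\ZZ^s$ with $\sum_j|\nu_j|\le\iota(n+d^2)$. We put
\[
\ell(\xi):=\langle\nu,\xi\rangle/\iota .
\]
The type $(s,\Theta,\ell)$ belongs to a finite set depending only on $D$. We take $C$ to be a common multiple of all possible values of the bounded integers $\iota h$ and $\iota J^2\cdot\sharp P$.

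\emph{Step 4: the point $u$, and assertion (1).}
Let $l_j\in V_j$ be an element of least value, and put $\tilde u_j=w(l_j)>0$. Let $u\in(0,1]^s$ be the point congruent to $\tilde u$ modulo $\ZZ^s$. Note that $u_j\le\tilde u_j$. For $\mu\in\ZZ^s$ we write $l^\mu=\prod_jl_j^{\mu_j}$.

The extension $k(Y)^Z/k(Y)^H$ is Galois of degree $h$, so the values of $w$ on $k(Y)^Z$ lie in $\frac1h\ZZ$. For $\mu\in M$, the function $l^\mu$ is $Z$-invariant, and hence $\langle\mu,\tilde u\rangle\in\frac1h\ZZ$. This shows that $h\tilde u\in\Lambda$, and thus $Cu\in\Lambda$.

The form $\omega/l^\nu$ is $Z$-invariant, so it is an $\iota$-canonical form on $k(Y)^Z$. Computing $A_Z(w)$ with the local generator $\omega^{\sharp Z}$ and using \eqref{eq:scaling}, we get
\[
A_Z(w)-\ell(\tilde u)=A\bigl(w|_{k(Y)^Z},\,\omega/l^\nu\bigr)\in\frac1{\iota h}\ZZ .
\]
By \eqref{eq:AH} and Lemma \ref{lem:restriction}(1), we have $A_Z(w)-a\in\frac1h\ZZ$. We also have $\ell(\tilde u)-\ell(u)\in\frac1\iota\ZZ$. These three relations prove (1).

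\emph{Step 5: minimality.}
Let $\xi\in\Lambda\cap\Theta^0$ satisfy $u+\xi\in\RR^s_{>0}$. Being a rational cocharacter of $T$, it defines a $\QQ$-grading of $k[Y]$ in which $V_j$ has degree $\xi_j$. The group $H$ preserves this grading. So $R=k[Y]^H$ is a graded subring, and the ideal $\fn\subset R$ of functions vanishing at $y$ is homogeneous.

Let $f\in\fn$ be nonzero and homogeneous of degree $i$. Since $\sharp Z$ is prime to $p$, we can write $f$ as a linear combination of non-constant $Z$-invariant monomials of degree $i$. Their multidegrees $\mu$ lie in $M$ and satisfy $\langle\mu,\xi\rangle=i$. Hence $i\in\ZZ$, and
\[
w(f)+i\ge\min_\mu\,\langle\mu,\tilde u+\xi\rangle>0 .
\]
Thus $R=k\oplus\fn$ is $\ZZ$-graded, and the restriction of $w$ to $k(Y)^H$ satisfies the hypothesis of Lemma \ref{lem:twist}. The $H$-invariant local generator $\prod_{g\in H}g\omega$ is $m$-canonical with $m=\iota\cdot\sharp H$, and it is homogeneous of degree $m\ell(\xi)$.

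Apply Lemma \ref{lem:twist}, and extend the resulting valuation to a valuation $w'$ of $k(Y)$. Its center is $y$, the only point of $Y$ above $\fn$. It takes integer values on $k(Y)^H$. By Lemma \ref{lem:lower} and \eqref{eq:AH},
\[
a\le A_H(w')\le a+\ell(\xi).
\]
Hence $\ell(\xi)\ge0$, and $(\Lambda,u)$ is a $C$-minimal pair.

\emph{Step 6: assertion (2).}
Let $\psi\colon G\to k^*$ be the character by which $G$ acts on the fiber of $\cO_Y(\iota K_Y)$ at $y$. Its restriction to $Z$ is $\prod_j\chi_j^{\nu_j}$. If $r\ell(\Lambda)\subset\ZZ$, then $r\nu\in M$, so $\psi^r$ is trivial on $Z$. We now take a product of conjugates, as in the proof of \cite[Theorem 3.4]{NSindex}. For $z\in Q$, the element $\prod_{g\in G/Q}gzg^{-1}$ of $Q$ is central in $G$, so it belongs to $Z$. Its image under $\psi$ is $\psi(z)^J$. Hence $\psi^{rJ}$ is trivial on $Q$, and $\psi^{rJ^2}$ is trivial on $G$. By Lemma \ref{lem:index}, the divisor $\iota rJ^2\cdot\sharp P\cdot(K_X+\Delta)$ is Cartier at $x$.
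\end{proof}

\section{The ascending chain condition and the index conjecture}\label{sec:main}

\subsection{Limits of lattices}

Closed subgroups of real tori underlie the known results on toric singularities; see Lawrence \cite{Law91}, Borisov \cite{Bor97} and Ambro \cite{Amb06,Amb09}. The following lemma adapts that method to cosets.

\begin{lem}\label{lem:lattice}
Let $(\Lambda_i,u_i)$, $i\ge1$, be $C$-minimal pairs of one type $(s,\Theta,\ell)$, and suppose that the sequence $\ell(u_i)$ is non-decreasing. Then there is a positive integer $r$ such that $r\ell(\Lambda_i)\subset\ZZ$ for infinitely many $i$.
\end{lem}

\begin{proof}
The non-empty closed subsets of $\RR^s/\ZZ^s$ form a compact space under the Hausdorff distance. After passing to a subsequence, we may assume that the $u_i$ converge in $[0,1]^s$, and that the Hausdorff distance from $\Lambda_i$ to some closed subset $\Gamma\subset\RR^s$ tends to zero. Then $\Gamma$ is a closed subgroup with $\ZZ^s\subset\Gamma\subset\Theta$. The images of the $\Lambda_i$ in the compact torus $\RR^s/\Gamma$ are subgroups shrinking to the identity. A torus has no small subgroups, so we may assume that $\Lambda_i\subset\Gamma$ for all $i$.

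Put $W=\Gamma^0\subset\Theta^0$. There is a number $\rho>0$ such that every element of $\Gamma$ at distance less than $\rho$ from $W$ lies in $W$. The elements $C(u_i-u_j)$ belong to $\Gamma$, and they are small when $i$ and $j$ are large. Discarding finitely many terms, we may assume that $u_i-u_j\in W$ for all $i$ and $j$.

We claim that $\ell$ vanishes on $W$. If not, there is a point $u'\in(u_1+W)\cap\RR^s_{>0}$ with $\ell(u')<\ell(u_1)$. Since $u'-u_i\in W\subset\Gamma$, there are $\xi_i\in\Lambda_i$ such that $u_i+\xi_i$ converges to $u'$. For large $i$, the element $\xi_i\in\Gamma$ is at distance less than $\rho$ from $W$, and hence lies in $W\subset\Theta^0$. For large $i$ we also have
\[
u_i+\xi_i\in\RR^s_{>0}\qquad\text{and}\qquad\ell(u_i+\xi_i)<\ell(u_1)\le\ell(u_i).
\]
This contradicts the minimality of $(\Lambda_i,u_i)$, and the claim is proved.

The group $\Gamma/(W+\ZZ^s)$ is finite and $\ell$ has rational coefficients. By the claim, $r\ell(\Gamma)\subset\ZZ$ for some positive integer $r$.
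\end{proof}

\subsection{The main theorem}

In the statements below, the base field is allowed to vary along with the action.

\begin{thm}\label{thm:main}
For every positive integer $D$ and every real number $a\ge0$, there exist $\epsilon>0$ and a positive integer $r$ with the following property. If $(Y,y,G)$ is a pointed action of size at most $D$ such that
\[
\mld_x(X,\Delta)\ge0\qquad\text{and}\qquad a-\epsilon<\mld_x(X,\Delta)\le a,
\]
then $r(K_X+\Delta)$ is Cartier at $x$.
\end{thm}

\begin{proof}
Suppose otherwise. Then for each $i\ge1$ there is a pointed action of size at most $D$ whose quotient has minimal log discrepancy $a_i\ge0$ with $a-1/i<a_i\le a$, and for which $i!\,(K_{X_i}+\Delta_i)$ is not Cartier at $x_i$. Let $(\Lambda_i,u_i)$ be the $C$-minimal pairs given by Proposition \ref{prop:reduction}.

We restrict $i$ to an infinite set of indices along which $a_i$ is non-decreasing and the type $(s,\Theta,\ell)$ is constant. The numbers $a_i-\ell(u_i)$ are bounded and lie in $\frac1C\ZZ$, so we may also assume that they are constant. Then $\ell(u_i)$ is non-decreasing. By Lemma \ref{lem:lattice} and Proposition \ref{prop:reduction}(2), there is an $r$ such that $Cr(K_{X_i}+\Delta_i)$ is Cartier at $x_i$ for infinitely many $i$. Since $Cr$ divides $i!$ for large $i$, this is a contradiction.
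\end{proof}

\begin{cor}\label{cor:acc}
For every $D$, the non-negative numbers $\mld_x(X,\Delta)$ arising from pointed actions of size at most $D$ satisfy the ascending chain condition.
\end{cor}

\begin{proof}
By Proposition \ref{prop:bounded}(1), a strictly increasing sequence of such numbers has a finite limit $a$. By Theorem \ref{thm:main}, almost all of its terms lie in $\frac1r\ZZ$ for a single $r$. This is impossible.
\end{proof}

\begin{cor}[Quotient singularities]\label{cor:linear}
Fix $n$. Consider the closed points $x$ of the pairs $(X,\Delta)$, where $X$ is one of the following quotients and $\Delta$ is its branch divisor:
\begin{enumerate}
\item $X=\AA^n_k/G$ for a finite subgroup $G\subset\GL_n(k)$, with $p$ arbitrary;
\item $X=Y/G$ for a finite group $G$ of automorphisms of a smooth quasi-projective $n$-dimensional variety $Y$, with $p=0$ or $p>n(3n-1)/2+1$.
\end{enumerate}
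The non-negative values of $\mld_x(X,\Delta)$ satisfy the ascending chain condition. For each $a\ge0$, the conclusion of Theorem \ref{thm:main} holds for these pairs, with $\epsilon$ and $r$ depending only on $n$ and $a$. In particular, the Cartier index of $K_X+\Delta$ at a point with $\mld_x(X,\Delta)=a$ is bounded in terms of $n$ and $a$.
\end{cor}

\begin{proof}
The minimal log discrepancy and the Cartier index are \'etale local invariants. We may therefore replace $G$ with the stabilizer of a point $y$ above $x$. In case (1), translation by $y$ commutes with this stabilizer, so we may take $y=0$. In case (2), if $\mld_x(X,\Delta)\ge0$, then the stabilizer has order prime to $p$ by Corollary \ref{cor:jordan}, and we may replace its action with the linear one on the tangent space. In both cases we arrive at a pointed action of size at most $n$.
\end{proof}

\section{Examples}\label{sec:examples}

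\subsection{Groups of order $p$}

Suppose that $3\le n\le p$, and let $G=\ZZ/p\ZZ$ act on $\AA^n_k$ by a single Jordan block. Yasuda \cite{Yas19} proved that $\AA^n_k/G$ is log canonical exactly when $n(n-1)/2\ge p-1$, and canonical exactly when $n(n-1)/2\ge p$. For these actions, the necessary condition of Theorem \ref{thm:smooth}(2) is therefore also sufficient.

Assume that $n(n-1)/2\ge p$. For $m$ prime to $p$, let $G_m=G\times\mu_m$, where $\mu_m$ acts by scalars. The extension $k(\AA^n_k)^G/k(\AA^n_k)^{G_m}$ is tame, so $A_{G_m}=A_G$, and the minimal log discrepancy for $G_m$ at the origin is positive. The valuation $\frac1m\ord_0$ takes integer values on the $G_m$-invariants, so this minimal log discrepancy is at most $n/m$. Thus wild quotients give infinitely many minimal log discrepancies in a fixed dimension and characteristic.

\subsection{Low dimensions}

For linear actions on $\AA^3_k$, Theorem \ref{thm:smooth}(2) gives $(p-1)\log_p\sharp P\le3$. So a log canonical quotient has $\sharp P\le3$ when $p=3$. This recovers Yamamoto's theorem \cite{Yam} that $\AA^3_k/(\ZZ/3\ZZ)^2$ is not log canonical for an action without pseudo-reflections.

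For arbitrary actions on smooth surfaces, Theorem \ref{thm:smooth}(1) shows that a wild log canonical quotient can occur only for $p\le5$. This range cannot be narrowed. By Artin \cite{Art77}, the rational double point $E_8^1$ in characteristic five is the quotient of a smooth germ by $\ZZ/5\ZZ$.

\subsection{Large Sylow subgroups}

Let $p=2$, let $m$ be a power of two, and let the symmetric group $S_m$ permute the factors of $(\AA^2_k)^m$. The action is free in codimension one, and the quotient is canonical \cite{YasPerm}. Here $n=2m$ and $\sharp P=2^{n/2-1}$. Any bound on $\sharp P$ must therefore grow at least exponentially with $n$.

Log canonicity cannot be omitted from Corollary \ref{cor:jordan}. For powers $q$ of $p$, the groups $\SL_2(\FF_q)$ act on $\AA^2_k\times\AA^2_k$ freely in codimension one. For $q\ge4$, their normal abelian subgroups have order at most two.

\subsection{Non-linear actions and cones}

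Let $G$ be a finite group of polynomial automorphisms of $\AA^n_k$ fixing the origin, each of degree at most $c$. The $G$-conjugates of the coordinates span a $G$-stable space of polynomials of degree at most $c$ without constant term. This space defines an equivariant closed embedding of $\AA^n_k$ into a representation of dimension less than $\binom{n+c}{n}$, with image of degree at most $c^n$. Hence Theorem \ref{thm:main} and Corollary \ref{cor:acc} apply to all such actions, with $D$ depending only on $n$ and $c$.

They also apply to all finite groups of graded automorphisms of normal affine cones with bounded embedding dimension, degree and Gorenstein index. Some bound of this kind is necessary. The counterexamples to the index conjecture in \cite{NS26} are quotients by $\ZZ/m\ZZ$ of the product of a line and the cone over an elliptic curve of degree $m$. They have minimal log discrepancy one and index $m$. Theorem \ref{thm:main} shows that no such sequence can have bounded size.

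\section{Concluding remarks and further problems}\label{sec:remarks}

Theorem \ref{thm:smooth} and Corollary \ref{cor:jordan} hold for all actions on smooth varieties. When $Y$ is smooth, the essential use of the bound on the size is in Step 2 of the proof of Proposition \ref{prop:reduction}. There it turns a large finite central subgroup into a torus commuting with the wild inertia. For an action of unbounded degree, such a torus commutes with the wild inertia only modulo a high power of the maximal ideal.

\begin{question}
Suppose that $0<p\le n(3n-1)/2+1$. Does Corollary \ref{cor:linear} hold for all finite group actions on smooth $n$-dimensional varieties?
\end{question}

The upper bound on $\sharp P$ grows like $n^n$ up to an exponential factor, while the symmetric products give only exponential growth.

\begin{question}
Is there an absolute constant $c$ such that $\sharp P\le c^n$ in Theorem \ref{thm:smooth}?
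\end{question}

Finally, our arguments rely on the inequality \eqref{eq:monotone}, and its proof uses separability. We do not know whether Theorem \ref{thm:main} extends to linear actions of non-reduced finite group schemes.

\end{document}
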